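\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
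\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mGamma}{\mathbf{\Gamma}}
\newcommand{\mOmega}{\mathbf{\Omega}}
\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\title{Matrix-Free Hierarchical Approximation Without a Cluster Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

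\begin{document}
\maketitle

\begin{abstract}
A hierarchical matrix can be compressed from a small number of matrix-vector products, provided that its cluster tree is known. Existing guarantees take this tree, or the geometry that generates it, as an input. We show that neither is needed. We give a randomized polynomial-time algorithm that receives only a tolerance $\eps$ and products with an $n\times n$ matrix and its transpose. With high probability, it returns a partition into low-rank blocks whose relative Frobenius-norm error is at most $\eps$. Suppose that, for some unknown placement of the rows and columns in a space of fixed dimension, the matrix has an approximation of far-field rank $k$ at a polylogarithmically smaller tolerance. Then the algorithm uses $k\polylog(n/\eps)$ products, and its output takes $nk\polylog(n/\eps)$ storage. This covers hierarchically off-diagonal low-rank (HODLR) matrices in an unknown order and the strongly admissible matrices of the fast multipole method. The linear dependence on $k$ is optimal. When computation is unrestricted, a bound of the same form suffices to approach the best approximation over all orderings and cluster trees, with no increase in rank. The proof alternates two steps. The first learns a surrogate of the residual that is accurate against all hierarchical matrices at once. The second finds a block partition of an explicit, noisy matrix.
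\end{abstract}

\section{Introduction}
Discretized integral operators, Schur complements, covariance matrices, and Hessians are dense, but many of their blocks have low numerical rank. Hierarchical formats use this property to store and apply an $n\times n$ matrix at nearly linear cost~\cite{GR87,Hackbusch}. Often the matrix is available only through matrix-vector products (matvecs) with itself and its transpose, and each matvec requires a simulation or a PDE solve. The number of matvecs is then the main cost of building the compressed form.

A hierarchical approximation is specified by a partition of the matrix into blocks, a rank for each block, and the low-rank factors. Classical matrix-free methods compute the factors when the partition and the ranks are given. The adaptive peeling method of Bhatt, Alexanderian, and Chen~\cite{BAC26} also chooses the ranks. The partition still comes from the user, who typically attaches a point to each index and clusters the points with a kd-tree. This requires coordinates, and it requires that distance in those coordinates govern the ranks. With a poor ordering, the off-diagonal blocks of even a tridiagonal matrix have rank proportional to $n$.

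We ask whether the partition can be learned as well. If a matrix is hierarchical in \emph{some} geometry, can it be compressed from polylogarithmically many matvecs with no other information? The difficulty is a circular dependence. Matrix-free methods isolate a block by placing zeros in the test vectors or by cancelling the near field, and both operations need the partition. Methods that search for a partition inspect entries, and entries are not available. We break this dependence and answer the question affirmatively.

\subsection{Related work}
\paragraph{Matrix-free construction with a given tree}
Peeling~\cite{LLY11,Martinsson16,LM24} recovers a hierarchical matrix of rank $k$ from $\mathcal O(k\log n)$ matvecs. Chen et al.~\cite{Chen25} obtain a $(1+\eta)$-optimal HODLR approximation of an arbitrary matrix from $\mathcal O(k\eta^{-3}\log^4n)$ matvecs, and they show that $\Omega(k\log(n/k)+k/\eta)$ are necessary. Quasi-optimal error bounds are known for the hierarchically semiseparable format~\cite{AmselHSS} and for strongly admissible $\mathcal H^2$ matrices~\cite{Yesypenko26}. The ranks can be selected adaptively~\cite{BAC26,DC26}. The analysis in~\cite{BAC26} controls the global error and leaves open how the resulting cost compares with the best possible one. Solution operators of elliptic PDEs can be recovered from polylogarithmically many solves on a known domain~\cite{BHT23,SO24}. Each of these methods receives the tree or the geometry as an input.

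\paragraph{Construction with unknown structure}
The geometry-oblivious fast multipole method~\cite{GOFMM} clusters the indices of a positive definite matrix using distances computed from its entries. It works well on many examples but has no guarantee relative to the best ordering. Gavish and Coifman~\cite{GC12} organize rows and columns into trees, also from entries. In graph theory, the search for a tree whose cuts have small rank is the rank-width problem~\cite{OS06}, which concerns explicit matrices and exact ranks. In the matvec model, the closest general result is that of Amsel et al.~\cite{AmselLearning}: a near-optimal approximation from any finite family $\mathcal F$ can be found with $\widetilde{\mathcal O}(\sqrt{\log|\mathcal F|})$ matvecs by searching through the family. Hierarchical matrices have at least on the order of $nk$ parameters, so this approach gives about $\sqrt{nk}$ matvecs and exponential time. To our knowledge, no bound polylogarithmic in $n$ was known for an unknown tree, even with unlimited computation.

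\paragraph{Techniques}
Our surrogates are a form of weak regularity~\cite{FK99}. We compute them by combining length-squared and ridge leverage sampling~\cite{FKV04,CMM17} with CountSketch~\cite{CCF04}. Our search for a partition combines region growing~\cite{Awerbuch85,LR99} with the relaxation method for linear inequalities~\cite{Agmon54}. The geometric argument of Lemma~\ref{lem:geometry} adapts a separator proof of Har-Peled~\cite{HarPeled}.

\subsection{Contributions}
Let $\mA\in\real^{n\times n}$ be accessed through matvecs, let $\eps$ be a tolerance, and let $\Lambda=\lceil\log_2(4n/\eps)\rceil$.

\begin{itemize}
\item \textbf{The partition can be learned in polynomial time (\S\ref{sec:global}).} Algorithm~\ref{alg:main} receives no ordering, tree, coordinates, dimension, or rank. With high probability, it returns a block low-rank matrix $\tA$ with $\|\mA-\tA\|_\fro\le\eps\|\mA\|_\fro$. Suppose that $\mA$ is within relative distance $c\,\eps\Lambda^{-5/2}$ of a matrix of far-field rank $k$ in dimension $D$, where $c>0$ is an absolute constant. Then the algorithm uses $k\Lambda^{4D+\mathcal O(1)}$ matvecs, and $\tA$ takes $\mathcal O(nk\Lambda^{4D+5})$ storage, up to factors that depend only on $D$ (Theorem~\ref{thm:main}).

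\item \textbf{Few matvecs suffice to compete with every cluster tree (\S\ref{sec:all}).} Consider any closed family of matrices that have a partition into blocks of rank $k$, with $\polylog n$ blocks meeting each row and column. With $k\,(\Lambda/\eta)^{\mathcal O(1)}$ matvecs, we find a member whose error is at most $1+\eta$ times the optimum, plus $\eps\|\mA\|_\fro$ (Theorem~\ref{thm:all}). This result does not bound the running time.

\item \textbf{Sampling can be separated from the search for structure (\S\ref{sec:surrogate}, \S\ref{sec:recompression}).} For any matrix, we compute from few matvecs an explicit surrogate that has nearly the same inner product with every hierarchical matrix, whatever its partition (Theorem~\ref{thm:surrogate}). The partition is then found from explicit data, at no cost in matvecs (Theorem~\ref{thm:recompress}).
\end{itemize}

These are complexity results. The powers of $\Lambda$ are large, we have not optimized them, and we report no numerical experiments.

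\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$ and $\eps\in(0,1)$, so that $\Lambda\ge4$. The submatrix of $\mA$ on rows $I$ and columns $J$ is $\mA(I,J)$, and a colon stands for all indices. The Frobenius and spectral norms are $\|\cdot\|_\fro$ and $\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ is the Frobenius inner product. For weights $\mu_i$, we put $\mu(I)=\sum_{i\in I}\mu_i$. Running times refer to exact real arithmetic, with the SVD counted as a polynomial-time operation.

\section{Background}
We first define the matrix classes. We then isolate the property of a geometry that the algorithm uses, and we state three standard probabilistic estimates.

\subsection{Hierarchical matrices}
Since no ordering is given, a \emph{block} is any nonempty set $I\times J$ with $I,J\subseteq[n]$. The following class is a version of Tyrtyshnikov's mosaic format~\cite{Tyrtyshnikov}.

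\begin{definition}[Mosaic matrix]
A partition of $[n]\times[n]$ into blocks has \emph{overlap} at most $d$ if every row and every column meets at most $d$ blocks. The class $\cM(k,d)$ consists of the matrices that have rank at most $k$ on each block of some such partition.
\end{definition}

An HODLR matrix of rank $k$ and depth $L$ has rank at most $k$ on the sibling blocks and on the diagonal leaf blocks of a binary tree of consecutive index sets. It belongs to $\cM(k,L+1)$, and it stays there when its rows and columns are permuted. An $\mathcal H$-matrix with cluster trees of depth $L$ and sparsity constant $C_{\rm sp}$~\cite{Hackbusch}, all of whose blocks have rank at most $k$, belongs to $\cM(k,C_{\rm sp}(L+1))$. The intersection of two blocks is empty or a block. Passing to the common refinement of two partitions therefore gives
\begin{equation}\label{eq:difference}
\mH\in\cM(k,d),\quad \mH'\in\cM(k',d')\quad\Longrightarrow\quad \mH-\mH'\in\cM(k+k',dd').
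\end{equation}

The next class describes matrices that come from a geometry. A \emph{cube} $Q\subset\real^D$ is closed and axis-parallel, and $3Q$ is the concentric cube with three times the side length.

\begin{definition}[Far-field rank]
A matrix $\mH$ has \emph{far-field rank $k$ in dimension $D$}, written $\mH\in\cG(k,D)$, if there are points $\vp_1,\dots,\vp_n\in\real^D$ and pairwise distinct points $\vq_1,\dots,\vq_n\in\real^D$ such that, for every cube $Q$, the matrix $\mH$ has rank at most $k$ on each of
\[
\{i:\vp_i\in Q\}\times\{j:\vq_j\notin3Q\}\qquad\text{and}\qquad\{i:\vp_i\notin3Q\}\times\{j:\vq_j\in Q\}.
\]
\end{definition}

Here $k,D\ge1$, and the distribution of the points is arbitrary. For points in $[0,1)^D$, the \emph{multipole partition} of depth $L\ge1$ is defined as follows. The cells of level $t$ are the half-open dyadic cubes of side $2^{-t}$, and two cells of one level are adjacent if their closures meet. There is one block for each ordered pair of nonadjacent cells with adjacent parents at levels $1,\dots,L$, and one for each ordered pair of adjacent cells at level $L$.

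\begin{lemma}[Standard formats]\label{lem:formats}
An HODLR matrix of rank $k$ and depth $L$, with rows and columns permuted arbitrarily, belongs to $\cG(4k(L+1),1)$. A matrix of rank at most $k$ on every block of a multipole partition of depth $L$, with distinct $\vq_j$, belongs to $\cG(30^DkL,D)$.
\end{lemma}

\begin{proof}
In both cases we count the blocks of the partition that meet a far-field block of $Q$.

For an HODLR matrix, place each row and column at its position in the unpermuted order. A sibling block can pair a position in $Q$ with a position outside $Q$ only if the parent node contains positions of both kinds. The same holds for a leaf block and its leaf. Each level has at most two such nodes, and each node accounts for at most two blocks.

For a multipole partition, let $Q$ have side $s$. Points of $Q$ and points outside $3Q$ are more than $s$ apart in the maximum norm. The two cells of a level-$t$ block have adjacent parents, so their points are less than $4\cdot2^{-t}$ apart. Only levels with $s<4\cdot2^{-t}$ contribute. At such a level, $Q$ meets at most $5^D$ cells, and each is paired with at most $6^D$ cells.
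\end{proof}

\subsection{Splits with a buffer}
For $D\ge2$, bisecting the points need not give off-diagonal blocks of small rank, because points near the interface interact strongly. The ranks become small after a thin layer of rows is set aside.

\begin{definition}[Separable matrix]\label{def:separable}
A \emph{split} of a column set $J$ is a pair $\vx\in\{-1,0,1\}^n$, $\vy\in\{-1,1\}^J$ such that each sign occurs in $\vy$ at least $|J|/4$ times. The rows with $x_i=0$ form the \emph{buffer}. The \emph{cross blocks} are $\{x_i=1\}\times\{y_j=-1\}$ and $\{x_i=-1\}\times\{y_j=1\}$. A matrix $\mH$ is \emph{$(r,\theta)$-separable} if every $J$ with $|J|\ge2$ has a random split such that $\mH$ always has rank at most $r$ on each cross block and $\mathbb P(x_i=0)\le\theta$ for every row $i$.
\end{definition}

Every matrix is $(n,\theta)$-separable, and the zero matrix is $(r,\theta)$-separable for every $r$.

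\begin{lemma}[Geometry gives splits]\label{lem:geometry}
For every $\theta\in(0,1)$, each $\mH\in\cG(k,D)$ is $(r,\theta)$-separable with $r=3^D\lceil8\cdot3^D/\theta\rceil^Dk$.
\end{lemma}

\begin{proof}
Let $m=|J|$. If $m\le2\cdot3^D$, then $m\le r$ and any split with an empty buffer works. Otherwise put $t=\lceil m/(2\cdot3^D)\rceil\ge2$ and $\theta'=\theta/(2\cdot3^D)$. Let $Q(\vc,a)$ be the cube with center $\vc$ and side $2a$.

We cover some of the points $\vq_j$, $j\in J$, by random cubes. While more than $3m/4$ of them are uncovered, take a smallest cube $Q(\vc,a)$ that contains at least $t$ uncovered points. The points are distinct, so $a>0$. Draw $b$ uniformly from $[a,2a]$, select the cube $Q(\vc,b)$, and mark its points as covered. The cube $Q(\vc,2a)$ is a union of $3^D$ cubes smaller than $Q(\vc,a)$. A step therefore covers at least $t$ and at most $3^D(t-1)<m/2$ new points. The process ends after at most $3^D$ steps, with between $m/4$ and $3m/4$ points covered.

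Set $y_j=1$ for the covered points and $y_j=-1$ for the others. Set $x_i=0$ if $\bigl|\|\vp_i-\vc\|_\infty-b\bigr|\le\theta'a$ at some step. Each step has conditional probability at most $2\theta'$ of causing this, so $\mathbb P(x_i=0)\le\theta$. For the remaining rows, set $x_i=1$ if $\vp_i$ lies in a selected cube and $x_i=-1$ otherwise.

Divide each selected cube into $\lceil4/\theta'\rceil^D$ equal cubes $Q$. Their sides are at most $\theta'a$, so $3Q\subseteq Q(\vc,b+\theta'a)$ contains no $\vp_i$ with $x_i=-1$. These cubes cover all $\vq_j$ with $y_j=1$. Hence $\mH$ has rank at most $3^D\lceil4/\theta'\rceil^Dk=r$ on $\{x_i=-1\}\times\{y_j=1\}$. For the other cross block, divide the cubes $Q(\vc,b-\theta'a)$ in the same way. The pieces $Q$ cover all $\vp_i$ with $x_i=1$, and $3Q\subseteq Q(\vc,b)$ contains no $\vq_j$ with $y_j=-1$.
\end{proof}

\subsection{Randomized estimates}\label{sec:estimates}
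\paragraph{Gaussian norm estimates}
There is an absolute constant $C$ with the following property~\cite{GT18}. If $\mX$ is fixed and $\mOmega$ is a standard Gaussian matrix with $b\ge C\log(2/\delta)$ columns, then, with probability at least $1-\delta$,
\begin{equation}\label{eq:gauss}
\tfrac12\|\mX\|_\fro^2\le b^{-1}\|\mX\mOmega\|_\fro^2\le\tfrac32\|\mX\|_\fro^2.
\end{equation}

\paragraph{CountSketch}
For $\vv\in\real^n$ and an integer $h\ge1$, let $\vv_{-h}$ be $\vv$ with its $h$ entries of largest magnitude set to zero. There is a random matrix $\mPhi$ with $\mathcal O(h\log(n/\delta))$ rows and a polynomial-time decoder $\mPhi\vv\mapsto\widehat\vv$ such that, for each fixed $\vv$, with probability at least $1-\delta$~\cite{CCF04},
\begin{equation}\label{eq:countsketch}
\|\widehat\vv-\vv\|_\infty\le\|\vv_{-h}\|_2/\sqrt h.
\end{equation}

\paragraph{The matrix Bernstein inequality}
Let $\mZ_i$ be independent centered random $n_1\times n_2$ matrices with $\|\mZ_i\|_2\le b$, and let $v$ bound the spectral norms of $\sum_i\mathbb E\,\mZ_i\mZ_i^\top$ and $\sum_i\mathbb E\,\mZ_i^\top\mZ_i$. Then~\cite[Theorem~1.6]{Tropp12}
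\begin{equation}\label{eq:bernstein}
\mathbb P\Bigl(\Bigl\|\sum\nolimits_i\mZ_i\Bigr\|_2\ge t\Bigr)\le(n_1+n_2)\exp\Bigl(-\frac{t^2/2}{v+bt/3}\Bigr).
\end{equation}
We use one special case twice. Let $\vg_1,\dots,\vg_n\in\real^n$ satisfy $\sum_i\vg_i\vg_i^\top\preceq\mI$. Include each $i$ in a set $\mathcal I$ independently with a positive probability $\pi_i\ge\min\{1,\ell\|\vg_i\|_2^2\}$. Taking $b=v=1/\ell$ in \eqref{eq:bernstein} shows that, except with probability $2ne^{-\ell/10}$,
\begin{equation}\label{eq:sampling}
\Bigl\|\sum\nolimits_{i\in\mathcal I}\pi_i^{-1}\vg_i\vg_i^\top-\sum\nolimits_{i=1}^n\vg_i\vg_i^\top\Bigr\|_2\le\tfrac12.
\end{equation}

\section{Matrix-free approximation without a cluster tree}
Suppose that $\mA$ is close to a separable matrix $\mH$, and let $\tA$ be the current approximation. Both $\mH$ and $\tA$ will be mosaic matrices. Their partitions may be unrelated, but by \eqref{eq:difference} the correction $\mH-\tA$ is again a mosaic matrix. In \S\ref{sec:surrogate} we learn this correction to moderate accuracy without learning its partition. The result is a dense matrix, so the step cannot be repeated directly. In \S\ref{sec:recompression} we restore the mosaic form, at the price of a polylogarithmic factor in the error. The first step can gain more than the second loses, and \S\ref{sec:global} shows that alternating them halves the error in each round.

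\subsection{Surrogates}\label{sec:surrogate}
In this subsection, $\mM\in\real^{n\times n}$ is an arbitrary matrix accessed through matvecs. We fix a failure probability $\delta\in(0,1)$ and put $\ell=\lceil C\log(2n/\delta)\rceil$ for a sufficiently large absolute constant $C$.

\subsubsection{Reading many rows at once}
By \eqref{eq:gauss}, $\mathcal O(\ell)$ matvecs give numbers $a_i$ and $b_j$ that lie between one and three times $\|\mM(i,:)\|_2^2$ and $\|\mM(:,j)\|_2^2$, respectively, with probability at least $1-\delta/2$. We condition on this event. Let $t=\sum_ia_i+\sum_jb_j\le6\|\mM\|_\fro^2$. If $t=0$, then $\mM=\mathbf 0$ and we return the zero matrix. Otherwise put $\rho_i^2=a_i+t/(2n)$ and $\kappa_j^2=b_j+t/(2n)$, and divide $\mM$, $\rho_i$, and $\kappa_j$ by $\sqrt{2t}$. After this scaling, $\rho_i$ and $\kappa_j$ bound the row and column norms, and
\begin{equation}\label{eq:normalization}
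\sum_i\rho_i^2+\sum_j\kappa_j^2=1,\qquad\rho_i^2,\kappa_j^2\ge\frac1{4n},\qquad\|\mM\|_\fro\ge\frac14.
\end{equation}
The normalized entries $f_{ij}=\mM(i,j)/(\rho_i\kappa_j)$ satisfy
\begin{equation}\label{eq:f}
\sum_i\rho_i^2f_{ij}^2\le1\quad\text{for all }j,\qquad\sum_j\kappa_j^2f_{ij}^2\le1\quad\text{for all }i.
\end{equation}

The next lemma reads up to about $1/u$ rows to accuracy $\xi$. When $\xi$ is large, this takes far fewer than $1/u$ matvecs.

\begin{lemma}[Sampled rows]\label{lem:rows}
Let $u\in(0,1]$ and $\xi>0$ satisfy $u\xi^2\le1$. Include each row $i$ in $\mathcal I$ independently with probability $\pi_i=\min\{1,\rho_i^2/u\}$. Let $\mT$ be diagonal, with entries $\pi_i^{-1/2}$ on $\mathcal I$ and zeros elsewhere. From $\mathcal O(\ell^2/(u\xi^2))$ products with $\mM^\top$, we can compute numbers $\widehat f_{ij}$ such that, except with probability $\mathcal O(ne^{-\ell})$,
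\begin{equation}\label{eq:rows}
\|\mT\mM\|_\fro^2\le2\ell,\qquad\max_j\sum_{i\in\mathcal I}\min\{1,uf_{ij}^2\}\le\ell,\qquad\max_{i\in\mathcal I,\,j\in[n]}|\widehat f_{ij}-f_{ij}|\le\xi.
\end{equation}
\end{lemma}

\begin{proof}
A sum $X$ of independent $[0,1]$-valued variables with $\mathbb EX\le1$ has $\mathbb Ee^X\le e^{e-1}$, so $\mathbb P(X>\ell)\le6e^{-\ell}$. By \eqref{eq:f}, this applies to each sum in the second inequality. By \eqref{eq:normalization}, it also applies to $X=u\,|\{i\in\mathcal I:\pi_i<1\}|$. Since $\|\mT\mM\|_\fro^2\le1+X$, the first inequality follows.

Fix $\mathcal I$ such that these two inequalities hold. Let $\vv_j$ have entries $f_{ij}$ for $i\in\mathcal I$ and zeros elsewhere. At most $\ell$ of its entries have $uf_{ij}^2\ge1$, and the squares of the others sum to at most $\ell/u$. With $h=\lceil\ell/(u\xi^2)\rceil\ge\ell$, the right-hand side of \eqref{eq:countsketch} for $\vv_j$ is therefore at most $\xi$. Take one matrix $\mPhi$ with $\mathcal O(h\ell)$ rows and failure probability $e^{-\ell}$ per vector. The sketches $\mPhi\vv_j$ are the columns of $\mPhi\diag(\mathbf 1_{i\in\mathcal I}/\rho_i)\,\mM\diag(1/\kappa_j)$, and this matrix costs one product with $\mM^\top$ per row of $\mPhi$.
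\end{proof}

\subsubsection{Approximation at one scale}
We apply a row-and-column sampling approximation to the part of $\mM$ that Lemma~\ref{lem:rows} can read. The error has three components, each small in a different norm.

\begin{lemma}[One scale]\label{lem:scale}
Let $\tau>0$ and $\lambda,\zeta\in(0,1]$ satisfy $\lambda\tau^2\le1$. From $\mathcal O(\ell^6/(\zeta^4\lambda\tau^2))$ matvecs, we can compute a matrix $\mX$ such that, except with probability $\mathcal O(n^2e^{-\ell/10})$, there is a decomposition $\mM-\mX=\mE_1+\mE_2+\mE_3$ with
\begin{equation}\label{eq:three}
|\mE_1(i,j)|\le2\tau\rho_i\kappa_j\ \text{ for all }i,j,\qquad\|\mE_2\|_2\le4\sqrt\lambda,\qquad\|\mE_3\|_\fro\le3\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\zeta^2\lambda/(2\ell^3)$ and $\xi=\zeta\tau/(2\sqrt\ell)$. We apply Lemma~\ref{lem:rows} with these parameters to $\mM$ and, independently, to $\mM^\top$. This gives the stated number of matvecs.

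\emph{Step 1: thresholding.} Define
\[
\psi(f)=\sign(f)\min\{(|f|-2\tau)_+,\lambda^{-1/2}\},\qquad\mN(i,j)=\rho_i\kappa_j\psi(f_{ij}).
\]
The difference $f-\psi(f)$ is the sum of $\sign(f)\min\{|f|,2\tau\}$ and $\sign(f)(|f|-2\tau-\lambda^{-1/2})_+$. The second term has magnitude at most $\sqrt\lambda f^2$. Accordingly, $\mM-\mN=\mE_1+\mF$, where $\mE_1$ satisfies \eqref{eq:three} and $|\mF(i,j)|\le\sqrt\lambda\rho_i\kappa_jf_{ij}^2$. For unit vectors $\vv$ and $\vw$, the Cauchy--Schwarz inequality and \eqref{eq:f} give
\[
|\vv^\top\mF\vw|\le\sqrt\lambda\Bigl(\sum_{i,j}v_i^2\kappa_j^2f_{ij}^2\Bigr)^{1/2}\Bigl(\sum_{i,j}w_j^2\rho_i^2f_{ij}^2\Bigr)^{1/2}\le\sqrt\lambda.
\]
Thus $\|\mF\|_2\le\sqrt\lambda$. The function $\psi$ is $1$-Lipschitz and vanishes on $[-2\tau,2\tau]$. Since $\xi\le\tau$, the bound $|\widehat f-f|\le\xi$ implies
\begin{equation}\label{eq:psi}
|\psi(\widehat f)-\psi(f)|\le(\xi/\tau)|f|,\qquad|\psi(\widehat f)|\le\min\{|f|,\lambda^{-1/2}\}.
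\end{equation}

\emph{Step 2: a row space.} Let $\widehat\mN(i,j)=\rho_i\kappa_j\psi(\widehat f_{ij})$ on the sampled rows, with zeros elsewhere, and let $\mR=\mT\widehat\mN$. By \eqref{eq:rows} and \eqref{eq:psi},
\begin{equation}\label{eq:Rerror}
\|\mT\mN-\mR\|_\fro\le(\xi/\tau)\sqrt{2\ell}=\zeta/\sqrt2.
\end{equation}
Let $\mGamma$ be the orthogonal projector onto the right singular vectors of $\mR$ with singular values above $\sqrt\lambda$. Then $\|\mR(\mI-\mGamma)\|_2\le\sqrt\lambda$ and $\lambda\mGamma\preceq\mR^\top\mR$. We bound the columns of $\mR$ by treating the rows with $\pi_i=1$ separately and using $u\le\lambda$ for the others:
\begin{equation}\label{eq:Gamma}
\lambda\mGamma(j,j)\le\|\mR(:,j)\|_2^2\le\kappa_j^2\Bigl(\sum_i\rho_i^2f_{ij}^2+\sum_{i\in\mathcal I}\min\{uf_{ij}^2,1\}\Bigr)\le2\ell\kappa_j^2.
\end{equation}

Apply \eqref{eq:sampling} to $\vg_i=(\mN^\top\mN+\lambda\mI)^{-1/2}\mN(i,:)^\top$, for which $\ell\|\vg_i\|_2^2\le\ell\rho_i^2/\lambda\le\rho_i^2/u$. We obtain
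\[
\mN^\top\mN\preceq2(\mT\mN)^\top(\mT\mN)+\lambda\mI=\mV^\top\mV,\qquad\mV:=\begin{bmatrix}\sqrt2\,\mT\mN\\ \sqrt\lambda\,\mI\end{bmatrix}.
\]
Hence $\mN=(\mN\mV^\dagger)\mV$ with $\|\mN\mV^\dagger\|_2\le1$. That is, $\mN=\mV_1\mT\mN+\mV_2$ with $\|\mV_1\|_2\le\sqrt2$ and $\|\mV_2\|_2\le\sqrt\lambda$. It follows that
\begin{equation}\label{eq:outside}
\mN(\mI-\mGamma)=(\mV_1\mR+\mV_2)(\mI-\mGamma)+\mV_1(\mT\mN-\mR)(\mI-\mGamma).
\end{equation}
The first term has spectral norm at most $3\sqrt\lambda$. By \eqref{eq:Rerror}, the second has Frobenius norm at most $\zeta$.

\emph{Step 3: the coefficients.} Fix $\mGamma$. Let $\pi_j'=\min\{1,\kappa_j^2/u\}$, $\mT'$, and $\widehat\mN'$ be the probabilities, the diagonal matrix, and the estimate of $\mN$ from the column sample. We return
\[
\mX=\widehat\mN'(\mT')^2\mGamma.
\]
Then
\begin{equation}\label{eq:inside}
\mN\mGamma-\mX=\mN\bigl(\mI-(\mT')^2\bigr)\mGamma+\bigl((\mN-\widehat\mN')\mT'\bigr)(\mT'\mGamma).
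\end{equation}
By \eqref{eq:Gamma}, the vectors $\vg_j=\mGamma(:,j)$ satisfy $\ell\|\vg_j\|_2^2\le\kappa_j^2/u$, so \eqref{eq:sampling} gives $\|\mT'\mGamma\|_2^2\le3/2$. Together with the column version of \eqref{eq:Rerror}, this bounds the Frobenius norm of the second term by $\zeta$.

The first term of \eqref{eq:inside} is the sum of the independent centered matrices $\mZ_j=(1-\mT'(j,j)^2)\mN(:,j)\mGamma(j,:)$. If $\pi_j'=1$, then $\mZ_j=\mathbf 0$. Otherwise \eqref{eq:Gamma} and the identity $2\ell u/\lambda=\zeta^2/\ell^2$ give
\[
\|\mZ_j\|_\fro\le u\sqrt{2\ell/\lambda}\le\zeta/\ell,\qquad\mathbb E\|\mZ_j\|_\fro^2\le u\,\mGamma(j,j)\le\kappa_j^2\zeta^2/\ell^2.
\]
Apply \eqref{eq:bernstein} to the $\mZ_j$ viewed as vectors of length $n^2$. Their sum has Frobenius norm at most $\zeta$, except with probability $(n^2+1)e^{-3\ell/8}$.

Finally, $\mM-\mX=\mE_1+\mF+\mN(\mI-\mGamma)+(\mN\mGamma-\mX)$. Let $\mE_2$ be the sum of $\mF$ and the first term of \eqref{eq:outside}, and let $\mE_3$ collect the three terms bounded by $\zeta$.
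\end{proof}

\subsubsection{Combining the scales}
A mosaic matrix has few large blocks, so these blocks have small total rank and nearly ignore $\mE_2$. Its small blocks have small total area and nearly ignore $\mE_1$. For each block size, one choice of $\tau$ and $\lambda$ controls both errors, and the product $\lambda\tau^2$ that determines the cost is the same for all sizes.

\begin{theorem}[Surrogate]\label{thm:surrogate}
Let $K,d\ge1$ and $\gamma\in(0,1)$. From $\mathcal O(Kd^4\gamma^{-8}\ell^{11})$ matvecs, and in time polynomial in $n$, $K$, $d$, $1/\gamma$, and $\ell$, we can compute a matrix $\mY$ such that, with probability at least $1-\delta$, the following bounds hold simultaneously for all $\mS\in\cM(K,d)$:
\begin{align}
|\langle\mM-\mY,\mS\rangle|&\le\gamma\|\mM\|_\fro\|\mS\|_\fro,\label{eq:sur1}\\
\|\mM-\mY\|_\fro^2+\|\mY-\mS\|_\fro^2&\le\bigl(\|\mM-\mS\|_\fro+2\sqrt\gamma\,\|\mM\|_\fro\bigr)^2.\label{eq:sur2}
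\end{align}
\end{theorem}

\begin{proof}
The claims are invariant under scaling, so we use the normalization \eqref{eq:normalization}. Put $\zeta=\gamma/(120\sqrt{d\ell})$. A \emph{scale} is a power of two $s\in[1/(2n),1]$; there are at most $\log_2(4n)\le\ell$ scales. For each scale, compute $\mX_s$ by Lemma~\ref{lem:scale} with
\[
\tau_s=\zeta/\sqrt s,\qquad\lambda_s=\zeta^2s/K.
\]
Since $\lambda_s\tau_s^2=\zeta^4/K$, the total number of matvecs is $\mathcal O(K\ell^7\zeta^{-8})$, as claimed. All calls succeed with probability at least $1-\delta/2$, and we assume that they do.

Let $\mathcal C$ be the set of matrices $\mY$ such that, for every $s$, the difference $\mY-\mX_s$ has a decomposition as in \eqref{eq:three} with the constants $2$, $4$, and $3$ all replaced by $5$. This set is convex and compact, and it contains $\mM$. Let $\mY_*$ be its point of least Frobenius norm. We return a point $\mY\in\mathcal C$ with
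\begin{equation}\label{eq:nearmin}
\|\mY\|_\fro^2\le\|\mY_*\|_\fro^2+(\gamma/16)^2.
\end{equation}
To compute it, take as variables $\mY$ and the matrices $\mE_1,\mE_2$ of every scale. Each constraint is an explicit norm bound. Because the constants were enlarged, the feasible set contains a ball of inverse-polynomial radius, and it lies in a known ball of polynomial radius. The ellipsoid method~\cite[\S2.2]{Bubeck} therefore finds a feasible point satisfying \eqref{eq:nearmin} within a polynomial number of steps. (If it finds none, a failure event has occurred, and we return zero.)

Let $\mS\in\cM(K,d)$, and fix a partition for it. The \emph{mass} of a block $I\times J$ is $m=\sum_{i\in I}\rho_i^2+\sum_{j\in J}\kappa_j^2$. By \eqref{eq:normalization}, each mass lies in $[1/(2n),1]$, and the masses sum to at most $d$. Let $\mS_s$ equal $\mS$ on the blocks with $s/2<m\le s$ and zero elsewhere. There are at most $2d/s$ such blocks, so $\rank\mS_s\le2Kd/s$. On each of them, the numbers $\rho_i^2\kappa_j^2$ sum to at most $m^2/4\le sm/4$. By the Cauchy--Schwarz inequality,
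\[
\sum_{i,j}\rho_i\kappa_j|\mS_s(i,j)|\le\tfrac12\sqrt{sd}\,\|\mS_s\|_\fro,\qquad\|\mS_s\|_*\le\sqrt{2Kd/s}\,\|\mS_s\|_\fro,
\]
where $\|\cdot\|_*$ is the nuclear norm. Both $\mM$ and $\mY$ lie in $\mathcal C$, so
\[
|\langle\mM-\mY,\mS_s\rangle|\le10\Bigl(\tfrac12\tau_s\sqrt{sd}+\sqrt{2\lambda_sKd/s}+\zeta\Bigr)\|\mS_s\|_\fro\le30\zeta\sqrt d\,\|\mS_s\|_\fro.
\]
The matrices $\mS_s$ have disjoint supports and sum to $\mS$. Summing over the scales gives $|\langle\mM-\mY,\mS\rangle|\le30\zeta\sqrt{d\ell}\,\|\mS\|_\fro=\gamma\|\mS\|_\fro/4$. This proves \eqref{eq:sur1}.

Minimality gives $\langle\mY'-\mY_*,\mY_*\rangle\ge0$ for every $\mY'\in\mathcal C$. With $\mY'=\mY$, this and \eqref{eq:nearmin} yield $\|\mY-\mY_*\|_\fro\le\gamma/16\le\gamma\|\mM\|_\fro/4$. With $\mY'=\mM$, and since $\|\mY_*\|_\fro\le\|\mM\|_\fro$, we then get
\[
\langle\mM-\mY,\mY\rangle=\langle\mM-\mY_*,\mY_*\rangle+\langle\mM-2\mY_*,\mY-\mY_*\rangle-\|\mY-\mY_*\|_\fro^2\ge-\gamma\|\mM\|_\fro^2.
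\]
The left-hand side of \eqref{eq:sur2} equals $\|\mM-\mS\|_\fro^2+2\langle\mM-\mY,\mS-\mY\rangle$. By \eqref{eq:sur1} and $\|\mS\|_\fro\le\|\mM\|_\fro+\|\mM-\mS\|_\fro$, it is at most
\[
\|\mM-\mS\|_\fro^2+2\gamma\|\mM\|_\fro\|\mM-\mS\|_\fro+4\gamma\|\mM\|_\fro^2.
\]
This implies \eqref{eq:sur2}.
\end{proof}

\subsection{Recompression}\label{sec:recompression}
We now assume that all entries of a matrix $\mB$ are known and that $\mB$ is close to an unknown separable matrix. We construct a partition on which $\mB$ is nearly low rank. For the rest of the paper, we fix
\begin{equation}\label{eq:constants}
\alpha=\frac1{12\Lambda^2},\qquad\beta=\frac1{600\Lambda^3},\qquad\theta=\frac1{(20\Lambda)^4},\qquad\chi=\Bigl(\frac{288\Lambda}\theta\Bigr)^{1/2}=\mathcal O(\Lambda^{5/2}).
\end{equation}

\subsubsection{The output partition}
As in a treecode~\cite{BH86}, we divide the columns recursively and keep, for each column cluster, the rows that are not yet in its far field. A \emph{node} is a pair $(I,J)$ of index sets, and the root is $([n],[n])$. A \emph{cut} of a node with $|J|\ge2$ consists of partitions $I=I_+\cup I_-\cup I_0$ and $J=J_+\cup J_-$. The cut \emph{emits} $I_+\times J_-$ and $I_-\times J_+$ and creates the children
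\[
(I_+\cup I_0,\,J_+),\qquad(I_-\cup I_0,\,J_-).
\]
A node with $|J|=1$ emits $I\times J$. The nonempty emitted blocks partition $[n]\times[n]$.

Rows in $I_0$ pass to both children, so we must keep any one row from being duplicated too often. While the tree grows, let $c_i$ be the number of its current leaves whose row set contains $i$, and give row $i$ the weight $\mu_i=2^{c_i}$. A cut is \emph{thin} if
\[
|J_+|,|J_-|\le\tfrac78|J|\qquad\text{and}\qquad\mu(I_0)\le\alpha\,\mu(I).
\]

\begin{lemma}[Overlap]\label{lem:overlap}
Cut the nodes one at a time, level by level, using cuts that are thin for the current weights. Then $\mu([n])\le4n$ at all times, and the tree has at most $6\Lambda$ levels. The emitted partition has overlap at most $6\Lambda^2$, and the sum of $|I|+|J|$ over its blocks is at most $18\Lambda n$.
\end{lemma}

\begin{proof}
A node at level $t$ has $|J|\le(7/8)^tn$, which bounds the number of levels. Let $\Phi=\mu([n])$, and let $\Phi_t$ be its value before the first cut at level $t$. Then $\Phi_0=2n$. Suppose that $\Phi_t\le4n$. At that moment $c_i\le\Lambda$, so each row lies in at most $\Lambda$ nodes of level $t$. A cut increases $c_i$ by one for $i\in I_0$ and changes no other count, so it increases $\Phi$ by $\mu(I_0)\le\alpha\mu(I)$. Weights never decrease. At any time during level $t$, therefore, $\Phi-\Phi_t\le\alpha\Lambda\Phi$. By induction, $\Phi\le2n(1-\alpha\Lambda)^{-6\Lambda}\le4n$ throughout.

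A row or column meets at most one emitted block per node that contains it. At each level, a row lies in at most $\Lambda$ nodes and a column in at most one. This bounds the overlap. Since $\sum_ic_i\le\Phi/2\le2n$, each level contributes at most $3n$ to the last sum.
\end{proof}

\begin{corollary}\label{cor:mosaic}
For $r\ge1$, every $(r,\theta)$-separable matrix belongs to $\cM(r,6\Lambda^2)$.
\end{corollary}

\begin{proof}
At a node $(I,J)$, restrict the random split of $J$ to the rows in $I$. The expected weight of its buffer is at most $\theta\mu(I)\le\alpha\mu(I)$, so some outcome is a thin cut. Apply Lemma~\ref{lem:overlap}.
\end{proof}

\subsubsection{Two certificates}
Fix a node $(I,J)$ with $|J|\ge2$ and an $(r,\theta)$-separable matrix $\mH$. Let $(\vx,\vy)$ be the random split of $J$ from Definition~\ref{def:separable}, and define
\[
\mZ_*(i,j)=\mathbb P(x_i\ne y_j),\qquad i\in I,\ j\in J.
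\]
We think of $\mZ_*(i,j)$ as the hidden distance between row $i$ and column $j$. The next two lemmas show that a failure to find a good cut always reveals a linear inequality for $\mZ_*$.

For a matrix $\mG$ with singular values $\sigma_t$ and for $\lambda>0$, define
\[
\nu_\mG(\lambda)=\sum_t\frac{\sigma_t^2}{\sigma_t^2+\lambda},\qquad\mQ_\lambda=\sqrt\lambda\,\mG(\mG^\top\mG+\lambda\mI)^{-1}.
\]
The number $\nu_\mG(\lambda)$ is a smoothed count of the singular values above $\sqrt\lambda$. A termwise comparison gives
\begin{equation}\label{eq:telescoping}
\nu_\mG(\lambda)-\nu_\mG(2\lambda)\le\sum_t\frac{\lambda\sigma_t^2}{(\sigma_t^2+\lambda)^2}=\|\mQ_\lambda\|_\fro^2.
\end{equation}
The first lemma says that $\mQ_\lambda$ has little weight on distant pairs. A block of large numerical rank thus points to pairs that are close.

\begin{lemma}[Certificate of closeness]\label{lem:close}
Let $I'\subseteq I$, $J'\subseteq J$, and $\mG=\mB(I',J')$. For every $\lambda>0$,
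\[
\sum_{i\in I',\,j\in J'}\mZ_*(i,j)\,\mQ_\lambda(i,j)^2\le3\Bigl(\theta\,\nu_\mG(\lambda)+\frac{\|(\mB-\mH)(I',J')\|_\fro^2}\lambda+2r\Bigr).
\]
\end{lemma}

\begin{proof}
For a matrix $\mX$ of the same size as $\mG$, let $\mP(\mX)$ be the orthogonal projector onto the graph $\{(\mX\vv,\vv)\}$. The vectors $(\mX\vv,\vv)$, with $\vv$ a column of $(\mI+\mX^\top\mX)^{-1/2}$, form an orthonormal basis of the graph. The upper right block of $\mP(\mX)$ is therefore $\mQ(\mX)=\mX(\mI+\mX^\top\mX)^{-1}$. All graphs have the same dimension, so
\[
\varrho(\mX,\mX'):=\tfrac1{\sqrt2}\|\mP(\mX)-\mP(\mX')\|_\fro=\|(\mI-\mP(\mX'))\mP(\mX)\|_\fro.
\]
This metric satisfies
\begin{equation}\label{eq:graph}
\|\mQ(\mX)-\mQ(\mX')\|_\fro\le\varrho(\mX,\mX')\le\min\Bigl\{\|(\mX-\mX')(\mI+\mX^\top\mX)^{-1/2}\|_\fro,\ \sqrt{\rank(\mX-\mX')}\Bigr\}.
\end{equation}
The lower bound holds because $\mQ$ and $\mQ^\top$ are both blocks of $\mP$. The first upper bound holds because each basis vector $(\mX\vv,\vv)$ is within $\|(\mX-\mX')\vv\|_2$ of the graph of $\mX'$. For the second, the two graphs share a subspace of codimension $\rank(\mX-\mX')$ in each. Thus $(\mI-\mP(\mX'))\mP(\mX)$ has at most this rank, and its spectral norm is at most one.

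Fix an outcome $(\vx,\vy)$ of the split, and let $\mX_0=\mG/\sqrt\lambda$, so that $\mQ(\mX_0)=\mQ_\lambda$. Obtain $\mX_1$ from $\mX_0$, and $\mX_2$ from $\mH(I',J')/\sqrt\lambda$, by setting the buffer rows to zero. Obtain $\mX_3$ from $\mX_2$ by also setting the two cross blocks to zero. By \eqref{eq:graph},
\begin{gather*}
\varrho(\mX_0,\mX_1)^2\le\sum_{i\in I':\,x_i=0}\|\mX_0(i,:)(\mI+\mX_0^\top\mX_0)^{-1/2}\|_2^2,\\
\varrho(\mX_1,\mX_2)^2\le\|(\mB-\mH)(I',J')\|_\fro^2/\lambda,\qquad\varrho(\mX_2,\mX_3)^2\le2r.
\end{gather*}
Summed over all $i\in I'$, the terms in the first bound give $\nu_\mG(\lambda)$. The expectation of that bound is therefore at most $\theta\nu_\mG(\lambda)$.

The matrix $\mX_3$ consists of two diagonal blocks and some zero rows, and $\mQ(\mX_3)$ has the same form. Hence $\mQ(\mX_3)$ vanishes wherever $x_i\ne y_j$, and
\[
\sum_{x_i\ne y_j}\mQ_\lambda(i,j)^2\le\varrho(\mX_0,\mX_3)^2\le3\sum_{t=0}^2\varrho(\mX_t,\mX_{t+1})^2.
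\]
Taking expectations proves the lemma.
\end{proof}

The second lemma starts from a set of pairs that are believed to be close. Either a thin cut avoids all of them, or some of them must be distant. A \emph{probability matrix} has nonnegative entries that sum to one.

\begin{lemma}[A cut or a certificate of distance]\label{lem:far}
Let $\mathcal E\subseteq I\times J$, and let the weights satisfy $\mu_i\ge1$ and $\mu(I)\le4n$. From $\mathcal E$ and $\mu$ alone, we can compute in polynomial time one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item a thin cut whose two emitted blocks contain no pair of $\mathcal E$;
\item a probability matrix $\mW$ supported on $\mathcal E$ with $\langle\mW,\mZ_*\rangle\ge3\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\mathcal E$ as a bipartite graph on $I$ and $J$, and repeat the following step until no column remains. Choose a column $j_0$ and put $C_0=\{j_0\}$. In the remaining graph, let $N_t$ be the set of rows adjacent to $C_t$, and let $C_{t+1}$ be $C_t$ together with the columns adjacent to $N_t$. Stop at the first $t\ge0$ with $\mu(N_{t+1})\le(1+\alpha)\mu(N_t)$. Record the \emph{cluster} with columns $C_{t+1}$ and rows $N_t$, add $N_{t+1}\setminus N_t$ to $I_0$, and delete $C_{t+1}$ and $N_{t+1}$ from the graph.

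The stopping rule gives $\mu(I_0)\le\alpha\mu(I)$. A column is always deleted together with all its remaining neighbors. Hence a row of a cluster has all its neighbors in that cluster, and a row that is never deleted has no neighbors. If $N_0=\emptyset$, then $t=0$. Otherwise $(1+\alpha)^t\le4n\le2^\Lambda$, so $t\le\Lambda/\alpha$. Each column of a cluster is therefore joined to $j_0$ by a path with at most $2(t+1)\le25\Lambda^3$ edges.

Suppose that every cluster has at most $\frac78|J|$ columns. If one has at least $|J|/8$ columns, select it. Otherwise select clusters until their total first reaches $|J|/8$ columns. Let $I_+$ and $J_+$ be the rows and columns of the selected clusters, and put $I_-=I\setminus(I_+\cup I_0)$ and $J_-=J\setminus J_+$. This cut satisfies (a).

Suppose instead that a cluster has more than $\frac78|J|$ columns. Choose one path as above from its $j_0$ to each of its columns, and let $\mW(i,j)$ be proportional to the number of these paths that use the edge $(i,j)$. The total length of the paths is positive and at most $25\Lambda^3|J|$. In any split, at least $|J|/4$ columns have $y_j\ne y_{j_0}$, and at least $|J|/8$ of them lie in the cluster. The path to each such column contains an edge $(i,j)$ with $x_i\ne y_j$. These edges therefore carry at least $1/(200\Lambda^3)=3\beta$ of the weight of $\mW$. Averaging over the split gives (b).
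\end{proof}

\subsubsection{Finding the cuts}
Algorithm~\ref{alg:cut} maintains a guess $\mZ$ for $\mZ_*$ and corrects it with these certificates. Its parameter $\Delta$ is a guess for the size of $\mB-\mH$ on the columns in $J$.

\begin{algorithm}[ht]
\caption{Search for a cut}\label{alg:cut}
\begin{algorithmic}[1]
\REQUIRE explicit matrix $\mB$; node $(I,J)$; weights $\mu$; rank $r$; noise level $\Delta>0$
\STATE $\mZ\gets\mathbf 0\in\real^{I\times J}$;\quad $\lambda_0\gets\Delta^2/r$
\FOR{$n^2/\beta^2+1$ rounds}
\STATE Apply Lemma~\ref{lem:far} to $\mathcal E=\{(i,j):\mZ(i,j)<2\beta\}$
\IF{it returns a probability matrix $\mW$}
\STATE $\mZ\gets\mZ+\beta\mW$
\ELSIF{the cut emits a block $\mG$ of $\mB$ with $\nu_\mG(\lambda_0)>3r/\theta$}
\STATE Choose $\lambda\in\{2^t\lambda_0:t=0,\dots,15\Lambda-1\}$ that maximizes $\|\mQ_\lambda\|_\fro$
\STATE $\mW(i,j)\gets\mQ_\lambda(i,j)^2/\|\mQ_\lambda\|_\fro^2$ on this block, and $0$ elsewhere
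\STATE $\mZ\gets\mZ-\beta\mW$
\ELSE
\RETURN the cut
\ENDIF
\ENDFOR
\RETURN failure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[The search succeeds]\label{lem:search}
Let $1\le r\le2^\Lambda$ and $\Delta\ge2^{-7\Lambda}\|\mB\|_\fro$, and let the weights be as in Lemma~\ref{lem:far}. If $\|(\mB-\mH)(:,J)\|_\fro\le\Delta$ for some $(r,\theta)$-separable $\mH$, then Algorithm~\ref{alg:cut} returns a cut.
\end{lemma}

\begin{proof}
When the algorithm adds $\beta\mW$, the matrix $\mW$ is supported on $\mathcal E$. Thus $\langle\mW,\mZ\rangle<2\beta$, and Lemma~\ref{lem:far} gives $\langle\mW,\mZ_*-\mZ\rangle\ge\beta$.

When it subtracts $\beta\mW$, the matrix $\mW$ is supported outside $\mathcal E$, so $\langle\mW,\mZ\rangle\ge2\beta$. Let $\nu=\nu_\mG(\lambda_0)>3r/\theta$. Since $2^{15\Lambda}\lambda_0\ge\|\mB\|_\fro^2$, we have $\nu_\mG(2^{15\Lambda}\lambda_0)\le1$. Summing \eqref{eq:telescoping} over the candidates for $\lambda$ shows that the chosen one satisfies
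\[
\|\mQ_\lambda\|_\fro^2\ge\frac{\nu-1}{15\Lambda}\ge\frac\nu{30\Lambda}.
\]
Because $\lambda\ge\lambda_0$, the bound in Lemma~\ref{lem:close} is at most $3(\theta\nu+r+2r)\le6\theta\nu$. Hence $\langle\mW,\mZ_*\rangle\le180\Lambda\theta\le\beta$, and $\langle\mW,\mZ-\mZ_*\rangle\ge\beta$.

In both cases $\|\mW\|_\fro\le1$, so the update decreases $\|\mZ-\mZ_*\|_\fro^2$ by at least $2\beta^2-\beta^2=\beta^2$. The initial value is at most $n^2$. There are therefore at most $n^2/\beta^2$ updates.
\end{proof}

\begin{theorem}[Recompression]\label{thm:recompress}
Given the entries of $\mB$ and an integer $1\le r\le2^\Lambda$, a deterministic algorithm computes a matrix $\tB\in\cM(6r/\theta,6\Lambda^2)$, together with its partition and its low-rank factors, in time polynomial in $n$ and $\Lambda$. The representation consists of $\mathcal O(nr\Lambda^5)$ numbers. For every $(r,\theta)$-separable $\mH$,
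\begin{equation}\label{eq:recompress}
\|\mB-\tB\|_\fro\le\chi\|\mB-\mH\|_\fro+\frac\eps{100}\|\mB\|_\fro.
\end{equation}
\end{theorem}

\begin{proof}
If $\mB=\mathbf 0$, return zero. Otherwise let $\Delta_0=2^{-7\Lambda}\|\mB\|_\fro$ and build the tree of Lemma~\ref{lem:overlap}. At each node with $|J|\ge2$, run Algorithm~\ref{alg:cut} with $\Delta=\Delta_0,2\Delta_0,4\Delta_0,\dots$ until it returns a cut. Lemma~\ref{lem:search}, applied to the zero matrix, shows that this takes at most $7\Lambda+1$ runs. There are $n-1$ such nodes, so the total time is polynomial. Applied to any $(r,\theta)$-separable $\mH$, the same lemma shows that the accepted value satisfies
\[
\Delta^2\le\Delta_0^2+4\|(\mB-\mH)(:,J)\|_\fro^2.
\]

Each block $\mG$ emitted by the cut has $\nu_\mG(\lambda_0)\le3r/\theta$. We keep its singular components with $\sigma_t^2>\lambda_0$. Each of them contributes more than $1/2$ to $\nu_\mG(\lambda_0)$, so there are at most $6r/\theta$. The discarded values satisfy $\sigma_t^2\le2\lambda_0\sigma_t^2/(\sigma_t^2+\lambda_0)$, so their squares sum to at most $6\Delta^2/\theta$. Blocks emitted by nodes with $|J|=1$ are kept exactly. Lemma~\ref{lem:overlap} now gives the overlap and the storage.

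The column sets at one level are disjoint, and there are at most $6\Lambda$ levels. Summing over the two blocks of every cut gives
\[
\|\mB-\tB\|_\fro^2\le\frac{12}\theta\Bigl(n\Delta_0^2+24\Lambda\|\mB-\mH\|_\fro^2\Bigr)\le3\cdot2^{-5\Lambda}\|\mB\|_\fro^2+\chi^2\|\mB-\mH\|_\fro^2,
\]
where we used $4n\le2^\Lambda$ and $1/\theta\le2^{8\Lambda}$. Since $\Lambda\ge4$ and $2^{-\Lambda}\le\eps/8$, we have $3\cdot2^{-5\Lambda}\le(\eps/100)^2$. This proves \eqref{eq:recompress}.
\end{proof}

\subsection{Global approximation error and complexity}\label{sec:global}
\subsubsection{The complete algorithm}
Algorithm~\ref{alg:main} alternates the two steps and doubles the rank parameter until an error test passes. The routines \texttt{Surrogate} and \texttt{Recompress} are those of Theorems~\ref{thm:surrogate} and~\ref{thm:recompress}. A matvec with the residual $\mA-\tA$ costs one matvec with $\mA$. The test is the Gaussian ratio also used in~\cite{BAC26}. Every call uses fresh random numbers and the failure probability $\delta=2^{-3\Lambda}$.

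\begin{algorithm}[ht]
\caption{Hierarchical approximation without a cluster tree}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE matvecs with $\mA\in\real^{n\times n}$ and $\mA^\top$; tolerance $\eps$
\FOR{$r=1,2,4,\dots,2^{\lceil\log_2n\rceil}$}
\STATE $\tA\gets\mathbf 0$
\FOR{$\Lambda$ rounds}
\STATE $\mY\gets\texttt{Surrogate}(\mA-\tA)$ with $K=7r/\theta$, $d=36\Lambda^4$, and $\gamma=(8\chi)^{-2}$
\STATE $\tA\gets\texttt{Recompress}(\tA+\mY,\,r)$
\ENDFOR
\STATE Draw a standard Gaussian matrix $\mOmega$ with $\lceil C\log(2/\delta)\rceil$ columns
\STATE \textbf{if} $\|(\mA-\tA)\mOmega\|_\fro\le\frac\eps2\|\mA\mOmega\|_\fro$ \textbf{then break}
\ENDFOR
\RETURN $\tA$, with its partition and factors
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Contraction]\label{lem:contraction}
Fix $r$, and suppose that the $\Lambda$ calls to \textup{\texttt{Surrogate}} in the inner loop succeed. At the end of the loop, every $(r,\theta)$-separable $\mH$ satisfies
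\[
\|\mA-\tA\|_\fro\le4\chi\|\mA-\mH\|_\fro+\frac\eps6\|\mA\|_\fro.
\]
\end{lemma}

\begin{proof}
Let $e=\|\mA-\mH\|_\fro$, and let $a$ and $a'$ be the values of $\|\mA-\tA\|_\fro$ before and after a round. At the start of the round, $\tA\in\cM(6r/\theta,6\Lambda^2)$. By Corollary~\ref{cor:mosaic} and \eqref{eq:difference}, the matrix $\mS=\mH-\tA$ belongs to $\cM(K,d)$. Put $\mM=\mA-\tA$ and $\mB=\tA+\mY$. Then $\mM-\mY=\mA-\mB$, $\mY-\mS=\mB-\mH$, and $\mM-\mS=\mA-\mH$. By \eqref{eq:sur2},
\begin{equation}\label{eq:g}
\max\{\|\mA-\mB\|_\fro,\|\mB-\mH\|_\fro\}\le g:=e+2\sqrt\gamma\,a=e+\frac a{4\chi}.
\end{equation}
The triangle inequality and \eqref{eq:recompress} give
\[
a'\le g+\chi g+\frac\eps{100}(\|\mA\|_\fro+g)\le2\chi g+\frac\eps{100}\|\mA\|_\fro=\frac a2+2\chi e+\frac\eps{100}\|\mA\|_\fro.
\]
Initially $a=\|\mA\|_\fro$. After $\Lambda$ rounds, the error is at most $4\chi e+(2^{-\Lambda}+\eps/50)\|\mA\|_\fro$, and $2^{-\Lambda}\le\eps/8$.
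\end{proof}

\begin{theorem}[Global error and cost]\label{thm:main}
Let $\mA\in\real^{n\times n}$ be arbitrary, and let $\theta$ and $\chi$ be given by \eqref{eq:constants}. Let $r_*$ be the least positive integer for which some $(r_*,\theta)$-separable matrix $\mH$ satisfies
\begin{equation}\label{eq:benchmark}
\|\mA-\mH\|_\fro\le\frac\eps{48\chi}\|\mA\|_\fro.
\end{equation}
Algorithm~\ref{alg:main} runs in time polynomial in $n$ and $\log(1/\eps)$. With probability at least $1-\eps/n$, it uses $\mathcal O(r_*\Lambda^{72})$ matvecs and returns a matrix $\tA$ such that
\[
\|\mA-\tA\|_\fro\le\eps\|\mA\|_\fro,\qquad\tA\in\cM(12r_*/\theta,6\Lambda^2),
\]
and $\tA$ can be stored and applied at cost $\mathcal O(nr_*\Lambda^5)$.

If \eqref{eq:benchmark} holds for some $\mH\in\cG(k,D)$, then $r_*\le C_Dk\Lambda^{4D}$, where $C_D$ depends only on $D$.
\end{theorem}

\begin{proof}
The outer loop has at most $\Lambda$ passes, and $r<2n\le2^\Lambda$ in each. The running time follows from Theorems~\ref{thm:surrogate} and~\ref{thm:recompress}. A pass makes $\Lambda$ calls to \texttt{Surrogate} and uses \eqref{eq:gauss} twice. Given the past, each of these fails with probability at most $\delta$. All succeed except with probability $\Lambda(\Lambda+2)2^{-3\Lambda}\le2^{-\Lambda}\le\eps/n$, and we assume that they do.

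By \eqref{eq:gauss}, the test passes only if $\|\mA-\tA\|_\fro\le\frac{\sqrt3}2\eps\|\mA\|_\fro$, and it passes whenever $\|\mA-\tA\|_\fro\le\frac\eps4\|\mA\|_\fro$. For $r\ge r_*$, Lemma~\ref{lem:contraction} and \eqref{eq:benchmark} bound the error by $(\frac1{12}+\frac16)\eps\|\mA\|_\fro=\frac\eps4\|\mA\|_\fro$. Since $r_*\le n$, the test passes at some $r<2r_*$. This proves the error bound, and Theorem~\ref{thm:recompress} gives the format and the storage.

In Theorem~\ref{thm:surrogate}, we have $K=\mathcal O(r\Lambda^4)$, $d=\mathcal O(\Lambda^4)$, $1/\gamma=\mathcal O(\Lambda^5)$, and $\ell=\mathcal O(\Lambda)$. One call thus uses $\mathcal O(r\Lambda^{4+16+40+11})$ matvecs, and one pass uses $\mathcal O(r\Lambda^{72})$. The values of $r$ sum to less than $4r_*$. The last statement follows from Lemma~\ref{lem:geometry}.
\end{proof}

\begin{remark}[Dependence on the rank]
The class $\cG(k,D)$ contains a $k\times k$ Gaussian matrix padded with zeros. After $k/2$ adaptive matvecs, a block of this matrix with at least $k/2$ rows and columns, in suitable orthonormal bases, is still independent of all answers. A small constant tolerance therefore requires $\Omega(k)$ matvecs. For fixed $D$, the count in Theorem~\ref{thm:main} is optimal up to its power of $\Lambda$.
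\end{remark}

\begin{remark}[Near-optimal error with a dense output]
The factor $\chi$ comes only from recompression. For a given $r$ and $\eta\in(0,1)$, follow the inner loop by one more call to \texttt{Surrogate} with $\gamma=(\eta/(8\chi))^2$. By \eqref{eq:sur2} and Lemma~\ref{lem:contraction}, the explicit matrix $\mB=\tA+\mY$ satisfies $\|\mA-\mB\|_\fro\le(1+\eta)\|\mA-\mH\|_\fro+\eps\|\mA\|_\fro$ for every $(r,\theta)$-separable $\mH$. This takes $r(\Lambda/\eta)^{\mathcal O(1)}$ matvecs and polynomial time.
\end{remark}

\subsubsection{Arbitrary cluster trees}\label{sec:all}
Separability was used to make recompression efficient. If only matvecs are counted, we can replace recompression by an exact nearest-point computation. The geometric assumption and the losses in rank and error then disappear.

\begin{theorem}[Near-optimal approximation over all partitions]\label{thm:all}
Let $\mathcal F\subseteq\cM(k,d)$ be nonempty and closed, and let $\eta\in(0,1)$. For every $\mA\in\real^{n\times n}$, we can find $\tA\in\mathcal F$ such that, with probability at least $1-\eps/n$,
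\[
\|\mA-\tA\|_\fro\le(1+\eta)\min_{\mH\in\mathcal F}\|\mA-\mH\|_\fro+\eps\|\mA\|_\fro.
\]
The algorithm uses $\mathcal O\bigl(kd^8\Lambda^{11}(\Lambda+\eta^{-8})\bigr)$ matvecs. It runs in polynomial time apart from $\Lambda+1$ computations of a point of $\mathcal F$ nearest to an explicit matrix.
\end{theorem}

\begin{proof}
Start from $\tA=\mathbf 0$. In each round, compute a surrogate $\mY$ of $\mA-\tA$ for the class $\cM(2k,d^2)$ with $\delta=2^{-3\Lambda}$, and replace $\tA$ by a point $\mF\in\mathcal F$ nearest to $\mB=\tA+\mY$. Let $\mH$ attain the minimum in the statement. Put $e=\|\mA-\mH\|_\fro$, let $a$ be the error before the round, and let $a'=\|\mA-\mF\|_\fro$. By \eqref{eq:difference}, $\mH-\mF\in\cM(2k,d^2)$. The choice of $\mF$ and \eqref{eq:sur1} give
\[
(a')^2-e^2=\|\mB-\mF\|_\fro^2-\|\mB-\mH\|_\fro^2+2\langle\mA-\mB,\mH-\mF\rangle\le2\gamma a\,(a'+e).
\]
Hence $a'\le e+2\gamma a$. After $\Lambda$ rounds with $\gamma=1/4$, the error is at most $2e+2^{-\Lambda}\|\mA\|_\fro$. One further round with $\gamma=\eta/4$ gives the claimed error. The cost and the probability follow from Theorem~\ref{thm:surrogate} and a union bound.
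\end{proof}

\section{Applications}
We spell out the results for the two standard formats of Lemma~\ref{lem:formats}.

\subsection{HODLR matrices in an unknown order}
Let $\mathcal F_k$ be the set of all row and column permutations of HODLR matrices of rank $k$ and depth at most $\lceil\log_2n\rceil$.

\begin{corollary}\label{cor:hodlr}
Each of the following statements holds with probability at least $1-\eps/n$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If \eqref{eq:benchmark} holds for some $\mH\in\mathcal F_k$, then Algorithm~\ref{alg:main} reaches relative error $\eps$ in polynomial time, with $k\Lambda^{\mathcal O(1)}$ matvecs and $\mathcal O(nk\Lambda^{10})$ storage.
\item For every $\mA$ and $\eta\in(0,1)$, a member of $\mathcal F_k$ with error at most $(1+\eta)\min_{\mH\in\mathcal F_k}\|\mA-\mH\|_\fro+\eps\|\mA\|_\fro$ can be found from $k(\Lambda/\eta)^{\mathcal O(1)}$ matvecs.
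\end{enumerate}
\end{corollary}

\begin{proof}
For (a), Lemmas~\ref{lem:formats} and~\ref{lem:geometry} give $r_*=\mathcal O(k\Lambda^5)$ in Theorem~\ref{thm:main}. For (b), the family $\mathcal F_k$ is a finite union of closed sets and lies in $\cM(k,\Lambda)$, so Theorem~\ref{thm:all} applies. A nearest point can be computed by trying all orderings and trees and truncating the SVD of each block.
\end{proof}

Part (b) also holds if the same permutation is required for the rows and the columns. Up to polynomial factors in $\Lambda/\eta$ and the additive term, optimizing over the ordering thus costs no more matvecs than approximating in a known ordering~\cite{Chen25}.

\subsection{Operators on an unknown point set}
For asymptotically smooth kernels and for Green's functions of elliptic operators, the rank needed on a well-separated block grows polylogarithmically with the inverse accuracy~\cite{BH03,Hackbusch}. The next corollary takes this property as its hypothesis.

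\begin{corollary}
Fix constants $a,c>0$ and $D$. Suppose that there is a multipole partition in dimension $D$, with distinct $\vq_j$ and depth at most $c\log n$, that has the following property. For every $\omega\in(0,1/2)$, each block of $\mA$ is within Frobenius distance $\omega\|\mA\|_\fro$ of a matrix of rank at most $c\log^a(1/\omega)$. Then, with probability at least $1-\eps/n$, Algorithm~\ref{alg:main} reaches relative error $\eps$ with $\polylog(n/\eps)$ matvecs, and its output can be applied to a vector in $n\polylog(n/\eps)$ operations.
\end{corollary}

\begin{proof}
There are at most $n^2$ blocks. Truncating each with $\omega=\eps/(48\chi n)$ gives a matrix $\mH$ that satisfies \eqref{eq:benchmark} and has block ranks $\mathcal O(\Lambda^a)$. By Lemma~\ref{lem:formats}, its far-field rank is $\mathcal O(\Lambda^{a+1})$. Apply Theorem~\ref{thm:main}.
\end{proof}

The algorithm is given neither the points nor the kernel nor the constants $a$, $c$, and $D$.

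\section{Conclusion}
The cluster tree is not a necessary input for matrix-free hierarchical approximation. If a matrix has small far-field rank in some geometry of fixed dimension, then a fast representation can be computed in polynomial time from a number of matvecs that is linear in the rank and polylogarithmic in the size and the inverse tolerance. With unrestricted computation, a bound of the same form holds for all partitions of polylogarithmic overlap, with near-optimal error and no increase in rank.

Several questions remain. The powers of $\Lambda$ are far too large for practical use, and the intermediate matrices are dense; an algorithm with small exponents and nearly linear running time is the natural next goal. Our polynomial-time algorithm returns a treecode partition, even for a permuted HODLR input, so its output supports fast matvecs but not the HODLR direct solvers. Finally, we do not know whether a polynomial running time is possible at high accuracy for every mosaic matrix, without separability.

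\end{document}
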